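\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\phi}{\varphi}

\title{Trajectories of intersection points under Miquel dynamics}
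\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For biperiodic circle patterns with a two by two fundamental domain, Ramassamy showed that the relative motion of intersection points under Miquel dynamics follows a quartic curve. We find the trajectories for every fundamental domain. Once a drift is removed, an intersection point is the sum of $g$ values of one abelian integral, where $g$ is the genus of the spectral curve. When the face weights are positive, the point stays in a Minkowski sum of explicit convex curves. For almost all such weights it is dense in that sum, which for $g\geq2$ is a convex region with at most one convex hole. For almost all weights of arbitrary signs, the only alternative to a Minkowski sum is the whole plane. We deduce that the relative motion follows quartics in genus one and generically fills a region in higher genus. This determines the fundamental domains to which the quartic theorem extends.
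\end{abstract}

\section{Introduction}

We determine where the intersection points of a biperiodic circle pattern travel under Miquel dynamics.

This dynamics, proposed by Kenyon and first studied by Ramassamy~\cite{R}, acts on drawings of the square grid with cyclic faces. At each step, every second circle is replaced by the one supplied by Miquel's six circles theorem. For a two by two fundamental domain, it is proved in~\cite[Section 8]{R} that a vertex moves along an explicit quartic curve relative to its diagonal neighbor. Glutsyuk and Ramassamy~\cite{GR} identified this motion with a translation on an elliptic curve. For a four by four domain, a simulation in~\cite{R} suggests that the trajectory is no longer a curve.

For arbitrary periods, Affolter~\cite{A} and Kenyon, Lam, Ramassamy and Russkikh~\cite{KLRR} attached real face weights to the centers of the circles, and showed that these evolve by the dimer dynamics of Goncharov and Kenyon~\cite{GK}. Together with the work of Fock~\cite{F}, this makes the evolution of generic weights a translation on the Jacobian of a spectral curve. Combinatorial formulas for the centers are given in~\cite{AdTM}, and M\"obius invariant weights are studied in~\cite{AM}. As far as we know, the subset of the plane visited by an intersection point has not been determined beyond the two by two case and the periodic cases.

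Our results are the following. Here $g$ is the genus of the spectral curve, and generic means that the face weights avoid a set of measure zero.

\begin{itemize}
\item We prove a trace formula, which expresses each intersection point as an explicit reference motion plus or minus a sum of $g$ values of an abelian integral of the second kind.
\item For every pattern with positive face weights, all the normalized trajectories lie in one Minkowski sum of explicit strictly convex curves. For generic positive weights, each trajectory is dense in this sum. If $g\geq2$, the sum is a convex region with at most one hole, and the hole is convex.
\item For generic weights of arbitrary signs, so that folds are allowed, the closure of a normalized trajectory along a residue class of times is either a Minkowski sum of $g$ explicit closed curves or the whole plane.
\item The relative motion of two vertices follows quartics in genus one, whatever the periods. In higher genus, the relative trajectory of two diagonal neighbors is generically dense in an open set. Apart from the domains with periodic relative motion, the quartic theorem holds generically for exactly two fundamental domains.
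\end{itemize}

We do not treat the patterns whose face weights are neither positive nor generic.

Section~\ref{sec:statements} contains the definitions and the precise statements. In Section~\ref{sec:curves} we build circle patterns from real algebraic curves, and in Section~\ref{sec:spectral} we show that positive and generic patterns arise in this way. The trace formula is proved in Section~\ref{sec:trace}. Section~\ref{sec:resonance} derives from known results the density statement that we need. The trajectories are determined in Section~\ref{sec:trajectory}, and the relative motion in Section~\ref{sec:relative}.

\section{Circle patterns and their trajectories}
\label{sec:statements}

We follow the conventions of~\cite{R}. A \emph{pattern} is a map $S:\Z^2\to\C$ such that the four vertices of each face are distinct and concyclic, and such that adjacent faces have distinct circumcenters. Diagonally adjacent faces then have distinct circumcenters too. The faces are colored as a checkerboard, the face with midpoint $(\frac12,\frac12)$ being black. The mutation $\mu_B$ (resp.\ $\mu_W$) reflects each vertex in the line joining the centers of the two white (resp.\ black) circles through it. The orbit of $S$ is given by $S_0=S$, $S_{t+1}=\mu_B(S_t)$ for $t$ even and $S_{t+1}=\mu_W(S_t)$ for $t$ odd. We always assume that the orbit is defined, i.e.\ that $S_t$ is a pattern for every $t\in\Z$.

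Let $\Lambda$ be the lattice generated by $(m,0)$ and $(s,n)$, where $m,n>0$, $0\leq s<m$, and $m$ and $n-s$ are even. The set $\calS_{m,n}^s$ consists of the patterns such that $S(\cdot+\lambda)-S(\cdot)$ is constant for each $\lambda\in\Lambda$. Put
\begin{gather*}
N_1=N_3=\gcd\left(\tfrac m2,\tfrac{n+s}2\right),\qquad N_2=N_4=\gcd\left(\tfrac m2,\tfrac{n-s}2\right),\\
N=4\lcm(N_1,N_2),\qquad g_0=\tfrac{mn}2-N_1-N_2+1.
\end{gather*}

Call the vertex $(x,y)$ even or odd according to the parity of $x+y$. For an edge directed from an odd vertex $w$ to an even vertex $b$, and a function $Z$ on faces, let $(\nabla Z)_{wb}$ be the value of $Z$ on the left minus its value on the right. Let $\omega=\nabla O$, where $O(f)$ is the circumcenter of the face $f$ in $S$. The \emph{weight} of a face with vertices $w_1,b_1,w_2,b_2$ in counterclockwise order is
\begin{equation}
\label{eq:X}
X=-\frac{\omega_{w_1b_1}\omega_{w_2b_2}}{\omega_{w_1b_2}\omega_{w_2b_1}}.
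\end{equation}
These weights are real~\cite{A,KLRR}. Their product over a fundamental domain is $1$, so they define a point of $(\R^*)^{mn-1}$.

\begin{definition}
A pattern in $\calS_{m,n}^s$ is \emph{positive} if all its face weights are positive. It is \emph{generic} if its face weights satisfy conditions (G1) and (G2) of Sections~\ref{sec:spectral} and~\ref{sec:resonance}. These conditions hold outside a subset of $(\R^*)^{mn-1}$ of Lebesgue measure zero.
\end{definition}

For instance, an embedded pattern whose faces contain their circumcenters in their interiors is positive~\cite{KLRR}.

Choose real $\Lambda$-periodic edge weights $K_{wb}$ which give the same values as $\omega$ in~\eqref{eq:X}. For $\chi\in\mathrm{Hom}(\Lambda,\C^*)$, let $K(\chi)$ be the restriction of the matrix $K$ to the functions on even vertices satisfying $F_{b+\lambda}=\chi_\lambda F_b$. The \emph{spectral curve} is $\{\det K(\chi)=0\}$. Let $\Sigma$ be its compact normalization and $g$ the genus of $\Sigma$. We have $g=g_0$ for generic patterns. The components $A_j$ of the real locus of $\Sigma$ are called \emph{ovals}. For a positive pattern there are $g+1$ ovals $A_0,\ldots,A_g$, where $A_0$ contains the points at infinity. These facts are recalled in Theorem~\ref{thm:fock}.

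\begin{theorem}
\label{thm:main}
Let $S\in\calS_{m,n}^s$ be positive or generic. There are closed analytic curves $C_j\subset\C$, one for each oval $A_j$, a vector $V\in\C$ and points $M_t(x,y)$ with $M_{t+N}(x,y)=M_t(x,y)+NV$, such that the normalized positions
\[
\hat S_t(x,y)=(-1)^{x+y+t}\big(S_t(x,y)-M_t(x,y)\big)
\]
have the following properties. For a vertex $(x,y)$ and an integer $t_0$, let $T$ be the closure of $\{\hat S_t(x,y): t\equiv t_0 \bmod N\}$.
\begin{enumerate}[(i)]
\item If $S$ is positive, the $C_j$ are strictly convex Jordan curves and
\[
T\subset C_1+\cdots+C_g+\{\zeta\in\C:|\zeta|=\rho\}.
\]
The number $\rho\geq0$ depends only on $S$, and $\rho=0$ if the spectral curve is smooth.
\item If $S$ is positive and generic, then $T=C_1+\cdots+C_g$.
\item If $S$ is generic, then either $T=\C$, or $T=\sum_{j\in I}C_j$ for a set $I$ of exactly $g$ ovals.
\end{enumerate}
\end{theorem}

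Sums of sets are Minkowski sums, and an empty sum is $\{0\}$. The curves $C_j$ are given by~\eqref{eq:C}, and $M$ and $V$ by~\eqref{eq:M}. For generic patterns we set $\rho=0$. The sets in (i) and (ii) have a simple shape.

\begin{proposition}
\label{prop:shape}
Let $C_1,\ldots,C_k$ be convex Jordan curves bounding compact sets $B_1,\ldots,B_k$, numbered by non-increasing horizontal width. Then
\[
C_1+\cdots+C_k=(B_1+\cdots+B_k)\setminus H,
\]
where $H=\{\zeta:\zeta-(B_2+\cdots+B_k)\subset\operatorname{int}B_1\}$ is open, convex and possibly empty.
\end{proposition}

In~\cite{R} the motion is normalized by pinning one vertex, and the quartic is the trajectory of $E_t=S_t(1,1)-S_t(0,0)$. For that normalization we obtain the following. A \emph{quartic} means a real algebraic curve of degree at most four.

\begin{theorem}
\label{thm:relative}
Let $S\in\calS_{m,n}^s$ be positive or generic.
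\begin{enumerate}[(i)]
\item Suppose that $g=1$ and $\rho=0$. For any two vertices and for $t$ in a fixed class modulo $N$, the difference $S_t(x',y')-S_t(x,y)$ lies on a quartic. It lies on a circle or a line if the two vertices have opposite parities. If $N_1=1$, a single quartic contains all the $E_t$.
\item If $g\geq2$ and $S$ is generic, the closure of $\{E_t:t\in\Z\}$ has non-empty interior.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:periods}
Let $S\in\calS_{m,n}^s$ be generic. The sequence $E_t$ is periodic if $n=1$ and $s\in\{1,m-1\}$. It lies on one quartic if $(m,n,s)=(2,2,0)$, and on finitely many quartics if $(m,n,s)=(4,2,2)$. In every other case it is dense in some open set, hence lies on no algebraic curve.
\end{corollary}

\section{Circle patterns from real curves}
\label{sec:curves}

\subsection{The space-time lattice}

Let $e_1,\ldots,e_4$ be the standard basis of $\Z^4$. For $a\in\Z^4$ put
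\begin{gather*}
|a|=a_1+a_2+a_3+a_4,\qquad \ell(a)=a_1-a_2+a_3-a_4,\\
\pi(a)=\left(\tfrac12,\tfrac12\right)+(a_1-a_3)\left(\tfrac12,\tfrac12\right)+(a_2-a_4)\left(-\tfrac12,\tfrac12\right).
\end{gather*}
We call $a$ a \emph{face} if $|a|=0$, an \emph{even vertex} if $|a|=1$ and an \emph{odd vertex} if $|a|=-1$. We use the letters $f,b,w$ respectively, and $v$ for a vertex of either kind. A vertex and a face are incident if they differ by some $\pm e_k$.

The vertices with $\ell=2t+1$ and the faces with $\ell\in\{2t,2t+2\}$ are said to be \emph{at time $t$}. The map $\pi$ sends them bijectively to the vertices and the face midpoints of $\Z^2$, and preserves incidence. The vertex over $(x,y)$ at time $t$ satisfies $|v|=(-1)^{x+y+t}$. The black faces are those with $\ell\equiv0\bmod4$, so the faces with $\ell=2t+2$ are those whose circles are kept between times $t$ and $t+1$. A period $\lambda=(x,y)$ acts as the translation by $(\lambda_1,\lambda_2,-\lambda_1,-\lambda_2)$, where $\lambda_1=\frac{x+y}2$ and $\lambda_2=\frac{y-x}2$.

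An orbit thus assigns a point $S(v)$ to each vertex and a center $O(f)$ to each face of $\Z^4$. It obeys the \emph{reflection rule}: for every odd vertex $w$ and all $k\neq l$, the point $S(w+e_k+e_l)$ is the reflection of $S(w)$ in the line through $O(w+e_k)$ and $O(w+e_l)$. For $k-l$ odd, this is the symmetry of the common chord of two circles. For $k-l$ even, it is the definition of the mutations.

\subsection{Centers and vertices}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with an antiholomorphic involution $P\mapsto\bar P$. For a function $h$ we write $h^*(P)=\overline{h(\bar P)}$, and likewise for differentials. Points, divisors, functions and differentials are called \emph{real} when they are invariant. The divisor of a real function or of a real differential has even degree on each oval, since the number of sign changes along a circle is even. We write $L(\Delta)=\{h:\dv h\geq-\Delta\}$.

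Fix a non-real point $p$ and a local coordinate $z$ centered at $p$. Derivatives at $p$ are taken with respect to $z$. Fix four sequences $(\alpha^k_i)_{i\in\Z}$ of real points, and a real divisor $\Delta_0$ of degree $g-1$ avoiding $p$. Define $\Delta_a$ for $a\in\Z^4$ by
\[
\Delta_a-\Delta_{a-e_k}=\alpha^k_{a_k},
\]
and assume that
\begin{equation}
\label{eq:nonspecial}
L(\Delta_f)=0\quad\text{for every face } f.
\end{equation}
By Riemann--Roch, $L(\Delta_b)$ is spanned by a real function $\phi_b$ for each even vertex $b$, and $L(\Delta_f+p)$ is spanned by a function with expansion
\[
\psi_f=\frac1z+Z_f+O(z).
\]
Put $r_f=\psi_f(\bar p)$. The functions $Z$ and $r$ play the roles of the t-embedding and the origami map of~\cite{CLR}; see~\cite{BNR} for t-embeddings built from a spectral curve in another setting.

\begin{lemma}
\label{lem:vertices}
Let $v$ be a vertex such that $Z_f$ is not constant on the faces incident to $v$. There are $Z_v,\eta_v\in\C$ with $|\eta_v|=1$ such that, for each face $f$ incident to $v$,
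\begin{equation}
\label{eq:radius}
Z_v=Z_f-\eta_vr_f\ \text{ if $v$ is even},\qquad Z_v=Z_f-\eta_v\bar r_f\ \text{ if $v$ is odd}.
\end{equation}
Moreover there is a function $\psi_v=\frac1z+Z_v+O(z)$ with the following properties.
\begin{enumerate}[(i)]
\item If $v=b$ is even, then $\psi_b\in L(\Delta_b+p-\bar p)$. Also $L(\Delta_b-\bar p)=0$ and $\eta_b=\phi_b(p)/\phi_b(\bar p)$.
\item If $v=w$ is odd, then $\psi_w$ spans $L(\Delta_w+p+\bar p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f,f'$ are incident to $b$, then $\psi_f-\psi_{f'}$ lies in $L(\Delta_b)$ and takes the value $Z_f-Z_{f'}$ at $p$. Hence $\phi_b(p)\neq0$, and $\phi_b(\bar p)=\overline{\phi_b(p)}\neq0$. So $L(\Delta_b-\bar p)=0$. The function $\psi_b=\psi_f-r_f\phi_b/\phi_b(\bar p)$ lies in $L(\Delta_b+p-\bar p)$. It does not depend on $f$, because the difference of two choices lies in $L(\Delta_b-\bar p)$. Its constant term at $p$ gives~\eqref{eq:radius}.

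Now let $f$ be incident to $w$. The space $L(\Delta_f+p+\bar p)$ has basis $\psi_f,\psi_f^*$, and $L(\Delta_w+p+\bar p)$ is a $*$-invariant subspace of codimension at most one. If it contained $\psi_f$, we would have $\psi_f\in L(\Delta_w+p)$, hence $\psi_f=\psi_{f'}$ for all $f'$ incident to $w$, which is excluded. So it contains neither $\psi_f$ nor $\psi_f^*$, and it is spanned by some $\psi_w=\psi_f-\eta_w\psi_f^*$. This function is determined by its polar part at $p$. Invariance gives $\psi_w^*=-\bar\eta_w\psi_w$, so $\eta_w$ has modulus one and does not depend on $f$. Finally $\psi_f^*(p)=\bar r_f$.
\end{proof}

For $c\in\C$, put $Z^c_b=Z_b-\eta_bc$ and $Z^c_w=Z_w-\eta_w\bar c$.

\begin{proposition}
\label{prop:orbit}
Let $S$ be a pattern such that $O(f)=Z_f$ for the faces at time $0$. Then there is $c\in\C$ such that $O(f)=Z_f$ and $S(v)=Z^c_v$ for all faces and vertices, at all times.
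\end{proposition}

\begin{proof}
Let $b=w+e_k+e_l$, $f=w+e_k$ and $f'=w+e_l$, and suppose that $Z_f\neq Z_{f'}$. Lemma~\ref{lem:vertices} applies to $b$ and $w$, and gives
\[
Z_{f'}-Z_f=\eta_b(r_{f'}-r_f)=\eta_w(\bar r_{f'}-\bar r_f).
\]
Therefore
\[
\frac{Z^c_b-Z_f}{Z_{f'}-Z_f}=-\frac{r_f+c}{r_{f'}-r_f}
\quad\text{and}\quad
\frac{Z^c_w-Z_f}{Z_{f'}-Z_f}=-\frac{\bar r_f+\bar c}{\bar r_{f'}-\bar r_f}.
\]
These numbers are conjugate, so $Z^c$ obeys the reflection rule.

Choose $c$ so that $S(v)=Z^c_v$ for one vertex at time $0$. The reflection rule extends the equality to all vertices at time $0$. Suppose that the conclusion holds at time $t$. Diagonally adjacent faces have distinct centers, so the reflection rule gives the conclusion for the vertices at times $t\pm1$. By~\eqref{eq:radius}, the four vertices of a new face $f$ are at distance $|r_f+c|$ from $Z_f$. They are distinct, so $O(f)=Z_f$.
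\end{proof}

\section{Spectral data of biperiodic patterns}
\label{sec:spectral}

We use the solution of the inverse spectral problem for dimers. For generic weights it is due to Fock~\cite{F}; see also~\cite{GK,GGK}. For positive weights it is due to Kenyon and Okounkov~\cite{KO} and to Boutillier, Cimasoni and de Tili\`ere~\cite[Theorem 49 and Remark 50]{BCdT}. We state it for the square grid and in terms of divisors. In those references, $a\mapsto\Delta_a-\Delta_0$ is called the discrete Abel map, and the $\phi_b$ are written, up to a common factor, with theta functions and prime forms.

\begin{theorem}[\cite{F,KO,BCdT}]
\label{thm:fock}
Let $K$ be real $\Lambda$-periodic edge weights, whose face weights are either positive or outside a certain proper algebraic subset. Then $\det K(\chi)$ is irreducible. Its Newton polygon is a parallelogram with $g_0$ interior lattice points, whose sides have lattice lengths $N_1,\ldots,N_4$. The zigzag paths label the points at infinity of $\Sigma$ belonging to the $k$-th side by an $N_k$-periodic sequence $(\alpha^k_i)$ of real points. Points belonging to different sides are distinct.

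There is a real divisor $\Delta_0$ of degree $g-1$ such that~\eqref{eq:nonspecial} holds at time $0$, and the real functions $\phi_b$ at time $0$ can be scaled so that
\[
\sum_bK_{wb}\phi_b=0,\qquad \phi_{b+\lambda}=\chi_\lambda\phi_b,\qquad \Delta_{a+\lambda}=\Delta_a-\dv\chi_\lambda .
\]
The map from complex edge weights modulo gauge to the spectral curve, the labeling and the class of $\Delta_0$ is birational.

If the face weights are positive, then the singular points of the spectral curve are real nodes with two conjugate branches, $\Sigma$ has $g+1$ ovals, all the $\alpha_i^k$ lie on one oval $A_0$, and $\Delta_0$ has odd degree on every oval.
\end{theorem}

In the positive case, each $\Delta_f$ has degree $g-1$ and has odd degree on $g+1$ ovals. It is not equivalent to a real effective divisor, so~\eqref{eq:nonspecial} holds at all times. Our first genericity condition is:

\medskip\noindent(G1) \emph{Theorem~\ref{thm:fock} applies, the spectral curve is smooth, $g=g_0$, and~\eqref{eq:nonspecial} holds at all times.}\medskip

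By birationality, each face excludes only a proper algebraic subset. So (G1) holds for almost all face weights.

The next proof uses the description of the centers by null vectors of $K(\chi)$, which is the Coulomb gauge of~\cite{KLRR}. Once $p$ is chosen, we replace $\Delta_0$ by an equivalent real divisor avoiding $p$.

\begin{proposition}
\label{prop:inverse}
Let $S\in\calS_{m,n}^s$ be positive or generic. There are a non-real point $p\in\Sigma$, a local coordinate $z$ and a constant $c$ such that $S(v)=Z_v^c$ for every vertex at every time. We have $c=0$ unless $p$ lies over a node of the spectral curve.
\end{proposition}

\begin{proof}
First let $p$ be any non-real point, and work at time $0$. Fix $w$ and let $\beta_k=\Delta_{w+e_k}-\Delta_w$, for $k$ modulo $4$. These are four distinct points. The neighbors of $w$ are the $b_k=w+e_k+e_{k+1}$. By~\eqref{eq:nonspecial}, $\phi_{b_k}$ exceeds the pole order allowed by $\Delta_w$ exactly at $\beta_k$ and $\beta_{k+1}$. Hence $\phi_{b_1},\phi_{b_2},\phi_{b_3}$ are linearly independent, and $\sum_bK_{wb}\phi_b=0$ is the only relation among the four functions, up to a factor.

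Now $(\nabla\psi)_{wb}$ is a multiple of $\phi_b$, and these differences sum to zero around every vertex. So $(\nabla\psi)_{wb}=G_wK_{wb}\phi_b$ for some constants $G_w$, and $GK=0$. Writing $F_b=\phi_b(p)$ and evaluating at $p$ and $\bar p$, we get
\begin{equation}
\label{eq:gauge}
(\nabla Z)_{wb}=G_wK_{wb}F_b,\qquad(\nabla r)_{wb}=G_wK_{wb}\bar F_b .
\end{equation}
From $\psi_{f+\lambda}=\chi_\lambda\psi_f/\chi_\lambda(p)$ we obtain $G_{w+\lambda}=G_w/\chi_\lambda(p)$ and
\begin{equation}
\label{eq:monodromy}
Z_{f+\lambda}=Z_f+u_\lambda,\qquad r_{f+\lambda}=\frac{\overline{\chi_\lambda(p)}}{\chi_\lambda(p)}\,r_f,\qquad\text{where } u_\lambda=\frac{\chi_\lambda'(p)}{\chi_\lambda(p)}.
\end{equation}
The spectral curve has smooth branches, so $u\neq0$. Thus $F$ and $G$ are non-zero vectors.

We turn to $S$. Since $\omega$ and $K$ have the same face weights, we can write $\omega_{wb}=\tilde G_wK_{wb}\tilde F_b$ with nowhere vanishing $\tilde F$ and $\tilde G$. By periodicity, $\tilde F$ and $\tilde G$ have multipliers $\tilde\chi$ and $\tilde\chi^{-1}$ for some character $\tilde\chi$. Since $\omega=\nabla O$, we have $K\tilde F=0$ and $\tilde GK=0$. So $\tilde\chi$ lies on the spectral curve. The corank of $K(\tilde\chi)$ is at most the multiplicity of this point.

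\emph{Case 1: $\tilde\chi$ is a smooth point.} The corank is one. If $\tilde\chi$ were real, $\tilde F$ and $\tilde G$ would be multiples of real vectors and all the centers would be collinear. Opposite vertices of a face would then coincide, by the reflection rule. So $\tilde\chi=\chi(p)$ with $p$ non-real, and $\omega$ is a constant multiple of $\nabla Z$. Changing the coordinate $z$ applies an arbitrary complex affine map to $Z$, so we may assume that $O=Z$. Proposition~\ref{prop:orbit} gives $S(v)=Z_v^c$.

We have $\eta_{b+\lambda}=\eta_b\chi_\lambda(p)/\overline{\chi_\lambda(p)}$, so $\eta_b$ is not $\Lambda$-periodic. By~\eqref{eq:radius} and~\eqref{eq:monodromy}, $Z_b$ increases by $u_\lambda$ under $\lambda$. So does $S(b)$, because the centers do. Hence $c=0$.

\emph{Case 2: $\tilde\chi$ is a real node.} Let $p,\bar p$ be its preimages. By~\eqref{eq:monodromy}, $r$ is $\Lambda$-periodic. The two conjugate branches have distinct tangents, so the $u_\lambda$ span $\C$ over $\R$. In particular $\nabla r$ is not a non-zero multiple of $\nabla Z$ or of $\nabla\bar Z$. By~\eqref{eq:gauge}, $F,\bar F$ are independent, and so are $G,\bar G$. The corank is at most two, so
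\[
\tilde F=x_1F+x_2\bar F,\qquad\tilde G=y_1G+y_2\bar G
\]
for some complex numbers $x_i,y_i$.

Let $b,b'$ be the even vertices of a face $f$. Two applications of the reflection rule show that
\[
q_f=\big(O(f)-S(b)\big)\,\overline{\tilde F_b}/\tilde F_b
\]
is unchanged when $b$ is replaced by $b'$. The function $q$ is $\Lambda$-periodic because $\tilde\chi$ is real. We have $(\nabla q)_{wb}=\tilde G_wK_{wb}\overline{\tilde F_b}$, that is,
\[
\nabla q=y_1\bar x_2\nabla Z+y_2\bar x_1\nabla\bar Z+y_1\bar x_1\nabla r+y_2\bar x_2\nabla\bar r .
\]
Hence $y_1\bar x_2u_\lambda+y_2\bar x_1\bar u_\lambda=0$ for all $\lambda$, which forces $y_1x_2=y_2x_1=0$. So either $x_2=y_2=0$ or $x_1=y_1=0$. After exchanging $p$ and $\bar p$ if necessary, $\omega$ is a multiple of $\nabla Z$. We adjust $z$ and apply Proposition~\ref{prop:orbit} as before.
\end{proof}

\section{A trace formula}
\label{sec:trace}

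From now on $S$ is positive or generic, and $p,z,c$ are given by Proposition~\ref{prop:inverse}. Lemma~\ref{lem:vertices} then applies to every vertex.

The involution reverses the intersection form, so the invariant classes form a Lagrangian subspace $H^+$ of $H_1(\Sigma,\R)$. By the Riemann bilinear inequality, a holomorphic differential is determined by its periods on $H^+$, and by dimension these periods are arbitrary. Hence there is a unique differential $\Omega$ which is holomorphic away from $p$, has the same polar part as $d(1/z)$ at $p$, and has zero periods on $H^+$.

If a divisor $\delta$ is the boundary of an invariant $1$-chain $\gamma$ avoiding $p$, put
\[
\xi(\delta)=\int_\gamma\Omega .
\]
This does not depend on $\gamma$. Since $\C$ is a divisible group, $\xi$ extends to a homomorphism on the group of all real divisors avoiding $p$. We fix such an extension and define
\begin{equation}
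\label{eq:C}
C_j=\{\xi(P):P\in A_j\}.
\end{equation}
Along an oval we have $d\xi=\Omega$, so $C_j$ is a closed analytic curve. Another extension would only translate it. Nearby real effective divisors are joined by a short invariant chain, so $\xi$ is continuous on the real effective divisors of a given degree which avoid $p$.

The following is a form of the classical reciprocity law.

\begin{lemma}
\label{lem:reciprocity}
If $h$ is a meromorphic function whose divisor is real and avoids $p$, then $\xi(\dv h)=-h'(p)/h(p)$.
\end{lemma}

\begin{proof}
We may assume that $h$ is non-constant and, after multiplying it by a constant, that it is real. Let $J$ be a real half-line from $\infty$ to $0$ which avoids $h(p)$. Its preimage is an invariant chain with boundary $\dv h$. So $\xi(\dv h)=\int_Jh_*\Omega$, where the trace $h_*\Omega$ is a differential on the sphere with no pole other than $h(p)$. For $\Psi$ holomorphic near $h(p)$ we have
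\[
\Res_{h(p)}\Psi\,h_*\Omega=\Res_p(\Psi\circ h)\,\Omega=-\Psi'(h(p))\,h'(p).
\]
Thus $h_*\Omega=d\big(h'(p)/(\zeta-h(p))\big)$, where $\zeta$ is the coordinate on the sphere. Integrating along $J$ gives the result.
\end{proof}

We now attach a divisor to each vertex. For an odd vertex $w$, put
\[
D_w=\dv\psi_w+\Delta_w+p+\bar p .
\]
For an even vertex $b$, we have $L(\Delta_b-\bar p)=0$. By Riemann--Roch, the differentials with divisor at least $\Delta_b-p-\bar p$ form a line, and the non-zero ones have a pole at $p$. Let $\nu_b$ be the one with residue $1$ at $p$. The product $\psi_b\nu_b$ has no pole other than $p$, so its residue vanishes. This gives
\begin{equation}
\label{eq:nu}
\nu_b=\left(\frac1z-Z_b+O(z)\right)dz .
\end{equation}
Put
\[
D_b=\dv\nu_b-\Delta_b+p+\bar p .
\]
Both $\psi_w$ and $\nu_b$ span $*$-invariant lines. So each $D_v$ is a real effective divisor of degree $g$ which avoids $p$, and it is the only effective divisor in its class. Denoting by $\calK$ the divisor of a real differential, we have
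\begin{equation}
\label{eq:classes}
D_w\sim\Delta_w+p+\bar p,\qquad D_b\sim\calK-\Delta_b+p+\bar p .
\end{equation}

The next statement is analogous to the trace formula for Hill's equation~\cite{MvM}, which recovers a potential from one point in each spectral gap.

\begin{theorem}[Trace formula]
\label{thm:trace}
There are constants $\kappa_+$ and $\kappa_-$ such that, for all even vertices $b$ and all odd vertices $w$ at all times,
\[
Z_b=\kappa_++\xi(\Delta_b)+\xi(D_b),\qquad Z_w=\kappa_-+\xi(\Delta_w)-\xi(D_w).
\]
\end{theorem}

\begin{proof}
For two odd vertices, $h=\psi_{w'}/\psi_w$ has divisor $(D_{w'}-\Delta_{w'})-(D_w-\Delta_w)$, and $h'(p)/h(p)=Z_{w'}-Z_w$. For two even vertices, $h=\nu_{b'}/\nu_b$ has divisor $(D_{b'}+\Delta_{b'})-(D_b+\Delta_b)$, and $h'(p)/h(p)=Z_b-Z_{b'}$ by~\eqref{eq:nu}. In both cases we apply Lemma~\ref{lem:reciprocity}.
\end{proof}

Let $v$ be the vertex over $(x,y)$ at time $t$. Increasing $t$ by $N$ adds $\frac N2(1,-1,1,-1)$ to $v$. By periodicity of the $\alpha_i^k$, it adds to $\Delta_v$ the divisor
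\[
\tau=\sum_{i=1}^{N/2}\left(\alpha_i^1-\alpha_i^2+\alpha_i^3-\alpha_i^4\right),
\]
which is twice a real divisor of degree zero. We define
\begin{equation}
\label{eq:M}
M_t(x,y)=\kappa_\pm+\xi(\Delta_v),\qquad V=\xi(\tau)/N,\qquad\rho=|c|,
\end{equation}
the sign being that of $|v|$. Then $M_{t+N}=M_t+NV$, and Proposition~\ref{prop:inverse} and Theorem~\ref{thm:trace} give
\begin{equation}
\label{eq:normalized}
\big|\hat S_t(x,y)-\xi(D_v)\big|=\rho .
\end{equation}

\section{Absence of resonances}
\label{sec:resonance}

Let $J_0=H^+/(H^+\cap H_1(\Sigma,\Z))$ be the identity component of the real locus of the Jacobian. It is a torus of dimension $g$. It contains the double of every real point, hence the class of $\tau$. Our second genericity condition is:

\medskip\noindent(G2) \emph{The multiples of $\tau$ are dense in $J_0$.}

\begin{lemma}
\label{lem:resonance}
Condition (G2) holds for almost all real face weights.
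\end{lemma}

We use two known theorems.
\begin{itemize}
\item (Andr\'e~\cite[Theorem 3]{An}.) Consider an abelian scheme over a smooth complex variety, which has no fixed part even after a finite base change, and a section whose multiples are Zariski dense. Then the coordinates of a local logarithm of the section are algebraically independent over the field generated by the rational functions and the periods.
\item (George and Inchiostro~\cite{GI}.) If a lattice polygon has an interior lattice point, then a non-trivial line bundle on its toric surface restricts non-trivially to the generic curve with that Newton polygon.
\end{itemize}
Andr\'e's theorem is used for related density questions in~\cite{ACZ}.

\begin{proof}[Proof of Lemma~\ref{lem:resonance}]
We may assume that $g=g_0\geq1$. Let $\calB$ be the variety of complex Laurent polynomials with our Newton polygon whose curves are smooth and transverse to the toric boundary. The Jacobians form an abelian scheme over $\calB$, and $\tau$ is a section of it.

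The section $\tau$ is not torsion. Indeed, it is cut out by a divisor supported on the toric boundary, with equal non-zero coefficients on opposite sides. The divisor of a monomial has opposite coefficients on opposite sides. So the non-zero Cartier multiples of our divisor define non-trivial line bundles, and~\cite{GI} applies.

Next we show, by the usual Picard--Lefschetz argument, that the monodromy acts irreducibly on $H_1(\Sigma,\Q)$. The discriminant is irreducible, so the vanishing cycles of the curves with one node form a single orbit up to sign. Let $U$ be their span. Each of the ovals $A_1,\ldots,A_g$ of a Harnack curve can be contracted alone to a node (see \cite[Theorem 6]{KO}, and~\cite{O} for general polygons). So $U$ contains a Lagrangian subspace, and $U^\perp\subset U$. By the Picard--Lefschetz formula, an invariant subspace either contains $U$ or lies in $U^\perp$. By semisimplicity~\cite{D}, $U$ has an invariant complement, which must then be zero. Hence $U$ is the whole space and $U^\perp=0$, which proves irreducibility.

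It follows that the abelian scheme has no proper non-zero abelian subscheme. So the multiples of $\tau$ are Zariski dense. The isotrivial part is zero too, because the Picard--Lefschetz transformations have infinite order. Thus Andr\'e's theorem applies.

Let $K$ range over a small ball of real edge weights with $\det K\in\calB$. Choose a locally constant basis $\gamma_1,\ldots,\gamma_g$ of $H^+\cap H_1(\Sigma,\Z)$. As linear forms on holomorphic differentials, write
\[
\log\tau=\sum_{j=1}^gy_j\int_{\gamma_j},
\]
choosing the branch so that the $y_j$ are the real coordinates of $\tau$ in $J_0=\R^g/\Z^g$. The $y_j$ extend holomorphically to an open subset of $\calB$. They are obtained from the coordinates of $\log\tau$ by inverting a matrix of periods. By Andr\'e's theorem, no non-trivial integer combination of the $y_j$ is constant.

The map $K\mapsto\det K$ is dominant by Theorem~\ref{thm:fock}. So such a combination is a non-constant real analytic function on our ball, and it takes integer values only on a null set. By Kronecker's theorem, (G2) holds for almost every $K$. Finally, (G2) depends only on the face weights, and the map from edge weights to face weights is a surjective submersion.
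\end{proof}

\section{The trajectory of a vertex}
\label{sec:trajectory}

\subsection{Generic case}

Let $Y$ be the set of real effective divisors of degree two which have even degree on each oval. Its elements are the divisors $P+\bar P$ and the pairs of points on a common oval. It is a connected component of the real locus of $\Sym^2\Sigma$, hence a closed connected surface.

For a set $I$ of ovals, let $Y_I$ be the set of real effective divisors of degree $g$ whose degree is odd exactly on the ovals of $I$. It is non-empty when $g-|I|$ is even and non-negative. Its elements are the sums of one point on each oval of $I$ and of $(g-|I|)/2$ elements of $Y$. So $Y_I$ is connected, and it is a component of the real locus of $\Sym^g\Sigma$.

\begin{lemma}
\label{lem:dense}
Let $S$ be generic and let $v_k$ be the vertex over $(x,y)$ at time $t_0+kN$. Then the divisors $D_{v_k}$, $k\in\Z$, form a dense subset of some $Y_I$.
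\end{lemma}

\begin{proof}
By~\eqref{eq:classes} we have $D_{v_k}\sim D_{v_0}\pm k\tau$, with a fixed sign. As $\tau$ has even degree on each oval, all these divisors lie in the same $Y_I$. By (G2), their classes are dense in the coset of $J_0$ which contains the image of the connected set $Y_I$.

Let $D\in Y_I$ be the only effective divisor in its class. Choose a sequence of values of $k$ along which the classes converge to that of $D$. By compactness of $\Sym^g\Sigma$, the divisors themselves converge to $D$. The remaining elements of $Y_I$ lie in a proper algebraic subset of the smooth variety $\Sym^g\Sigma$, so they are nowhere dense in $Y_I$.
\end{proof}

\begin{lemma}
\label{lem:onto}
The map $\xi:Y\setminus\{p+\bar p\}\to\C$ is surjective.
\end{lemma}

\begin{proof}
For $P$ near $p$, the map $P+\bar P\mapsto z(P)$ is a chart of $Y$, and $\xi(P+\bar P)-1/z(P)$ extends smoothly to $P=p$. So $\xi$ extends to a continuous map from $Y$ to the Riemann sphere. The point $\infty$ has a single preimage, at which the map is a local homeomorphism. The degree modulo $2$ is therefore $1$, and the map is onto.
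\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Here $\rho=0$, so $\hat S_t(x,y)=\xi(D_v)$ by~\eqref{eq:normalized}. By Lemma~\ref{lem:dense}, $T$ is the closure of the set of all $\xi(D)$, where $D\in Y_I$ avoids $p$. If $|I|=g$, then $Y_I=\prod_{j\in I}A_j$ and $T=\sum_{j\in I}C_j$. Otherwise $|I|\leq g-2$, and $Y_I$ contains $R+Y$ for some real effective divisor $R$ avoiding $p$. Then $T=\C$ by Lemma~\ref{lem:onto}.
\end{proof}

\subsection{Positive case}

When there are $g+1$ ovals, they cut $\Sigma$ into two planar domains. On the one containing $p$, a primitive of $\Omega$ is the half-sum of the horizontal and vertical slit maps. The next lemma is then a theorem of Schiffer~\cite{S}. We include the short proof.

\begin{lemma}
\label{lem:convex}
If $\Sigma$ has $g+1$ ovals, each $C_j$ is a strictly convex Jordan curve.
\end{lemma}

\begin{proof}
For $\theta\in\R$, the differential $\Omega_\theta=e^{-i\theta}\Omega+e^{i\theta}\Omega^*$ has two double poles, hence $2g+2$ zeros. Along an oval it equals $2\,d\operatorname{Re}(e^{-i\theta}\xi)$, so it vanishes where this function is maximal and where it is minimal. Therefore it has exactly two zeros on each oval, and they are simple.

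If the first and second derivatives of $\xi$ along an oval were linearly dependent over $\R$ at some point, some $\Omega_\theta$ would have a double zero there. So $C_j$ is a regular curve with nowhere vanishing curvature. Its tangent is parallel to each line exactly twice, so its rotation index is $\pm1$. Such a curve is simple and strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
By Theorem~\ref{thm:fock}, each $\Delta_v$ has odd degree on $A_1,\ldots,A_g$. By~\eqref{eq:classes}, so does $D_v$. Since $D_v$ is effective of degree $g$, we have $D_v=P_1+\cdots+P_g$ with $P_j\in A_j$. Hence
\[
\xi(D_v)=\xi(P_1)+\cdots+\xi(P_g)\in C_1+\cdots+C_g .
\]
Statement (i) now follows from~\eqref{eq:normalized}, Lemma~\ref{lem:convex} and Proposition~\ref{prop:inverse}. Statement (ii) follows from the proof of (iii), since $I=\{1,\ldots,g\}$.
\end{proof}

\begin{remark}
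The circle of radius $\rho$ cannot be omitted. It accounts for the two by two patterns with rectangular faces, whose vertices rotate along circles~\cite[Section 8]{R}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Write $B=B_1+\cdots+B_k$. The set $H$ is open and convex, and it is contained both in $B$ and in a translate of $\operatorname{int}B_1$. The formula is clear for $k=1$.

Let $k\geq2$, and put $C'=C_2+\cdots+C_k$ and $B'=B_2+\cdots+B_k$. The set $C'$ is connected and its convex hull is $B'$. By induction $C'=B'\setminus H'$, where $H'\subset B'$ is open and contained in a translate of $\operatorname{int}B_2$. A point $\zeta$ belongs to $C_1+C'$ if and only if $C_1$ meets $\zeta-C'$. This fails when $\zeta\notin B$ and when $\zeta\in H$.

Conversely, suppose that $\zeta\in B$ and that $C_1$ does not meet $\zeta-C'$. By connectedness, $\zeta-C'$ either lies in $\operatorname{int}B_1$ or is disjoint from $B_1$. In the first case $\zeta\in H$, by taking convex hulls. In the second case, $B_1$ is covered by two disjoint open sets, namely $\zeta-H'$ and the complement of $\zeta-B'$. It meets $\zeta-B'$ because $\zeta\in B$, so it lies in $\zeta-H'$. Then $B_1$ has smaller horizontal width than $B_2$, a contradiction.
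\end{proof}

\section{Relative motion}
\label{sec:relative}

In this section $\rho=0$. Let $v,v'$ be the vertices at time $t$ over two given points of $\Z^2$ of the same parity. The divisor $\delta=\Delta_{v'}-\Delta_v$ depends only on $t$ modulo $N$. For the points $(0,0)$ and $(1,1)$ we have $v'=v+e_1-e_3$. Then $\delta$ has the form $\alpha_i^1-\alpha_j^3$, and it does not depend on $t$ at all if $N_1=1$.

Define a rational function on $\Sym^g\Sigma$ by
\[
\Phi_\delta(D)=-\frac{h'(p)}{h(p)},\qquad\text{where }\dv h=\delta+D-D'\text{ and }D'\geq0 .
\]
It is holomorphic at $D$ whenever $D'$ is unique and $D,D'$ avoid $p$. The proof of Lemma~\ref{lem:reciprocity}, with any path in place of $J$, shows that $\Phi_\delta(D)$ is the integral of $\Omega$ over a chain with boundary $\dv h$. The periods of $\Omega$ form a countable set, so locally
\begin{equation}
\label{eq:local}
\Phi_\delta(D)=\text{const}+\int^D\Omega-\int^{D'}\Omega .
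\end{equation}
We also put $\Phi_\delta^*(D)=\overline{\Phi_\delta(\bar D)}$. By Theorem~\ref{thm:trace}, equation~\eqref{eq:classes} and Lemma~\ref{lem:reciprocity},
\begin{equation}
\label{eq:relative}
S(v')-S(v)=\Phi_\delta(D),
\end{equation}
where $(D,D')=(D_v,D_{v'})$ if $v$ is odd and $(D,D')=(D_{v'},D_v)$ if $v$ is even.

\subsection{Genus one}

\begin{proof}[Proof of Theorem~\ref{thm:relative}(i)]
Here $D$ is a point of $\Sigma$ and $D\mapsto D'$ is a translation. By~\eqref{eq:local}, $\Phi_\delta$ is a meromorphic function of degree at most two, and so is $\Phi_\delta^*$. Hence $Q(\Phi_\delta,\Phi_\delta^*)=0$ for a non-zero polynomial $Q$ of degree at most two in each variable. By~\eqref{eq:relative}, the relative position $\zeta$ satisfies $Q(\zeta,\bar\zeta)=0$. So it lies on a quartic, which depends only on $\delta$. This proves the statements about vertices of the same parity.

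For vertices of opposite parities and $t$ in a fixed class modulo $N$, the trace formula gives $S(b)-S(w)=\text{const}+\xi(D_b+D_w)$. By~\eqref{eq:classes}, $D_b+D_w$ stays in a fixed linear system of degree two. Let $R$ be one of its values, and let $h$ be a real function with polar divisor $R$. The other real members of the system are the $R+\dv(h-y)$ with $y\in\R$. On them, $\xi$ equals $\xi(R)-h'(p)/(h(p)-y)$ by Lemma~\ref{lem:reciprocity}. These values and $\xi(R)$ lie on a circle or a line.
\end{proof}

\subsection{Higher genus}

\begin{proof}[Proof of Theorem~\ref{thm:relative}(ii)]
We have $\delta=\alpha-\beta$ for two distinct real points. We claim that $L(\delta+p)=0$. Otherwise $\alpha+p\sim\beta+P$ for some point $P$, and these two divisors are different. Then $\Sigma$ is hyperelliptic and $p$ is the image of $\alpha$ under the hyperelliptic involution. That involution is unique, so it commutes with conjugation. Hence $p$ is real, a contradiction. Likewise $L(\delta+\bar p)=0$.

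By Riemann--Roch, $\delta+p$ and $\delta+\bar p$ have index of speciality $g-2$. So, for a general effective divisor $R$ of degree $g-2$,
\[
L(\delta+p+R)=L(\delta+\bar p+R)=0 .
\]
Therefore, at $D=p+\bar p+R$, the divisor $D'$ is unique and avoids $p$ and $\bar p$. Take $D=P_1+P_2+R$ with $P_1$ near $p$ and $P_2$ near $\bar p$. By~\eqref{eq:local}, the functions
\[
\Phi_\delta(D)-\frac1{z(P_1)}\qquad\text{and}\qquad\Phi_\delta^*(D)-\frac1{z^*(P_2)}
\]
are holomorphic in $(P_1,P_2)$. So $1/\Phi_\delta$ and $1/\Phi_\delta^*$ are local coordinates at $(p,\bar p)$, and $d\Phi_\delta\wedge d\Phi_\delta^*$ is not identically zero on $\Sym^g\Sigma$.

This form is then non-zero on a dense open subset of each $Y_I$. On that subset $\Phi_\delta^*=\overline{\Phi_\delta}$, so $\Phi_\delta$ is a submersion to $\C$ and has open image. By~\eqref{eq:relative} and Lemma~\ref{lem:dense}, for a suitable $I$ this image lies in the closure of $\{E_t:t\in\Z\}$.
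\end{proof}

\begin{remark}
For a positive generic pattern, \eqref{eq:relative} and Lemma~\ref{lem:dense} also identify the set which replaces the quartic. For $t$ in a fixed class modulo $N$, the relative position of two vertices of the same parity is dense in
\[
\left\{-\frac{h'(p)}{h(p)}\ :\ \dv h=\delta+\sum_{j=1}^g(P_j-P_j'),\quad P_j,P_j'\in A_j\right\}.
\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:periods}]
The image of $\Lambda$ under $\lambda\mapsto(\lambda_1,\lambda_2)$ has index $mn/2$ in $\Z^2$, and its two projections are $N_1\Z$ and $N_2\Z$. Let $k$ be its index in $N_1\Z\times N_2\Z$. Then
\[
g_0=(k-1)N_1N_2+(N_1-1)(N_2-1).
\]
Thus $g_0=0$ if and only if $k=1$ and one of $N_1,N_2$ equals $1$. This means that $\Lambda$ contains $(1,1)$ or $(-1,1)$, i.e.\ that $n=1$ and $s\in\{1,m-1\}$. In this case $D_v=0$ and $E_t=\xi(\delta)$ is periodic.

Similarly, $g_0=1$ if and only if $(k,N_1,N_2)$ is $(2,1,1)$ or $(1,2,2)$. In the first case the image of $\Lambda$ is the lattice of pairs with even sum, and $(m,n,s)=(2,2,0)$. In the second case it is $2\Z^2$, and $(m,n,s)=(4,2,2)$. In all other cases $g_0\geq2$. We conclude by Theorem~\ref{thm:relative}.
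\end{proof}

\end{document}
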